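\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The efficiency threshold for local realism tests with linear polarizers and no fair sampling assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the coincidence rates of a polarization Bell state, at all settings of two linear polarizers, admit a local realistic model if and only if the detection efficiencies satisfy $\eta_1\eta_2\le2/3$. The condition remains exact when the single rates are included, provided one efficiency is at least $93\%$. For equal efficiencies, single rates included, the threshold lies between $80.97\%$ and $81.65\%$. We also correct the visibility bound for the restricted families tested in Ref.~\cite{bgp}.
\end{abstract}

\section{Introduction}

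Bell's theorem \cite{bell} made it possible to decide by experiment between quantum mechanics and Local Hidden Variable Theories (LHVT). For a long time, however, photon losses forced optical tests to assume that the detected pairs are a fair sample. With a maximally entangled state and two settings per side, this assumption can be dropped above an efficiency of $82.8\%$ \cite{gm}. With weakly entangled states the requirement approaches $2/3$ \cite{eb}. Loophole-free tests were finally performed in 2015 \cite{free}.

Before then, Brida, Genovese and Piacentini \cite{bgp} had scanned the coincidence curve of a Bell state with linear polarizers and $62\%$ efficient detectors. They observed the violation of two inequalities that Santos \cite{sant1,sant2} had proposed for restricted families of LHVT. This raises the unrestricted question: at which efficiency does the whole curve become incompatible with \emph{every} LHVT?

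To our knowledge, only bounds have been available. Massar, Pironio, Roland and Gisin \cite{mprg} found a three-setting inequality that is violated above $\sqrt{2/3}=81.65\%$ when the pair production rate is known. In the other direction, Larsson \cite{lar} built a local model for all coplanar settings. It works up to $4/(2+\pi)=77.80\%$ for equal efficiencies, and up to $2/\pi$ on one arm if the other arm is ideal. He considered it likely that tests using the full sinusoid would show his bound to be optimal. For one ideal arm, Brunner, Gisin, Scarani and Simon \cite{bgss} obtained a violation above $2/3$. They asked to close the gap to the value $1/2$, where a model for arbitrary analyzers is known \cite{gg}.

The aim of this paper is to find the threshold for linear polarizers. We construct local models that reach the bound of Ref.~\cite{mprg} at all angles simultaneously. The construction adapts the method by which Krivine \cite{kriv} computed the Grothendieck constant of order two, which corresponds to lossless detection \cite{agt}. The work is entirely theoretical.

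\section{Theoretical motivations}

Let $\phi_1,\phi_2$ be the polarizer angles, with origins and orientations chosen so that the correlation is maximal at $\phi_1=\phi_2$. We put $\theta_j=2\phi_j$ and $\theta=\theta_1-\theta_2$. A two-channel analyzer gives the result $+1$, $-1$ or $0$ (no count). For overall efficiencies $\eta_1,\eta_2$ and visibility $V$, the quantum probabilities per emitted pair are, for $a,b=\pm1$,
\begin{gather}
p_{ab}(\theta)=\frac N4\,(1+abV\cos\theta),\qquad N=\eta_1\eta_2, \label{coinc}\\
p^{(1)}_a=\eta_1/2,\qquad p^{(2)}_b=\eta_2/2. \label{singles}
\end{gather}
We call (\ref{coinc}) the \emph{coincidence statistics}. Together with (\ref{singles}) it fixes the probabilities of all nine pairs of results, the \emph{complete statistics}. A one-channel set-up, like that of Ref.~\cite{bgp}, records only the result $+1$.

Statistics are \emph{local} if a single model reproduces them for all $\theta_1,\theta_2$, with each result depending only on the local setting and on a shared variable whose distribution is independent of the settings. Our models are built for two channels, while our inequalities involve only $p_{++}$. The next two theorems therefore hold for both kinds of analyzer.

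Our first purpose is to settle the case of coincidences.

\begin{theorem}\label{t1}
The coincidence statistics with $V=1$ are local if and only if $\eta_1\eta_2\le2/3$.

For $N>2/3$, let $V_*$ be the supremum of the visibilities for which they are local. Then $NV_*=1/\sqrt2$ for $N\ge0.792$, while for $2/3<N<0.792$
\begin{equation}\label{window}
\tfrac23+0.32\left(N-\tfrac23\right)\le NV_*\le
\min\left\{\tfrac23+0.4\left(N-\tfrac23\right),\tfrac1{\sqrt2}\right\}.
\end{equation}
If $\eta_1=1$, the same statements hold for the complete statistics.
\end{theorem}

The two sides of (\ref{window}) differ by less than $1.2\%$. Our second purpose is to include the single rates when both arms are lossy.

\begin{theorem}\label{t2}
The complete statistics are local, for every $V\in[0,1]$, whenever
\begin{equation}\label{region}
\eta_1\eta_2\le\frac23\qquad\text{and}\qquad\frac1{\eta_1}+\frac1{\eta_2}\ge2.47 .
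\end{equation}
In particular, let $V=1$. If $\max(\eta_1,\eta_2)\ge0.93$, they are local if and only if $\eta_1\eta_2\le2/3$. If $\eta_1=\eta_2$, the critical efficiency lies between $200/247=0.8097\ldots$ and $\sqrt{2/3}=0.8164\ldots$
\end{theorem}

Lastly, we return to the restricted family of Ref.~\cite{sant2}. With $\langle\cdot\rangle$ denoting the average over the circle, its coincidence probability is
\begin{equation}\label{family}
p_{++}(\theta)=\big\langle\rho(u-v)\,P(u-\theta_1)\,P(v-\theta_2)\big\rangle_{u,v},
\end{equation}
where $\rho\ge0$, $\langle\rho\rangle=1$, $0\le P\le1$ and $\langle P\rangle=\eta/2$. Define
\[
\sigma=\frac{\sin(\pi\eta/2)}{\pi\eta/2}.
\]
For an exactly sinusoidal curve, both inequalities tested in Ref.~\cite{bgp} reduce to $V\le\sigma^2$. Santos restricts the first to a subfamily, but states the second for the whole family \cite{sant2,sant3}. We shall see that neither holds for the whole family. A valid bound is the following, where $\hat p_k$ are the Fourier coefficients of $p_{++}$ and $b_k=2|\hat p_k|/\hat p_0$, so that $b_1=V$.

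\begin{theorem}\label{t3}
Every model (\ref{family}) satisfies, for all $n\ge1$,
\begin{equation}\label{restricted}
V\le\sigma\Big(1+\frac1n\Big)\Big(1+\sum_{k=2}^n\sqrt{2b_k}\Big).
\end{equation}
An exactly sinusoidal curve thus has $V\le\sigma$. This value is attained for $\eta=2/q$, $q=2,3,\dots$
\end{theorem}

Hence the ideal quantum curve excludes this family at any nonzero efficiency, with no parity or monotonicity hypothesis on $\rho$ and $P$.

\section{Local models and results}

\paragraph{The necessary conditions.}
The first condition is a one-channel form of the three-setting bound of Ref.~\cite{mprg}. We derive it for completeness. Let $\bar p(\theta)$ be the $++$ probability averaged over the six settings $\theta_1=j\pi/3$ and over $\theta_2=\theta_1\pm\theta$. We claim that every LHVT obeys
\begin{equation}\label{hexagon}
\bar p(\pi/3)-\bar p(2\pi/3)-\tfrac23\,\bar p(\pi)\le\tfrac16 .
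\end{equation}
It suffices to consider deterministic responses $A_j,B_j\in\{0,1\}$, $j\in\mathbb Z_6$. Put $x_j=A_j-A_{j+3}$ and $y_j=x_{j-1}+x_{j+1}$. Twelve times the left side of (\ref{hexagon}) equals
\[
S=\sum_{j\in\mathbb Z_6}B_j\left(y_j-\tfrac43A_{j+3}\right).
\]
Since $y_{j+3}=-y_j$, the pair $\{j,j+3\}$ contributes at most $|y_j|$. If $x_jy_j<0$, it contributes at most $\max(|y_j|-\frac43,0)$.

The sequence $z_j=(-1)^jx_j$ has period three, with $|y_j|=|z_{j-1}+z_{j+1}|$ and $x_jy_j=-z_j(z_{j-1}+z_{j+1})$. Up to permutations and an overall sign, the nonzero cases are
\[
\begin{array}{c|ccccc}
z&(1,1,1)&(1,1,0)&(1,1,-1)&(1,0,0)&(1,-1,0)\\ \hline
S\le&\frac23+\frac23+\frac23&0+0+2&0+0+2&0+1+1&1+1+0
\end{array}
\]
Thus $S\le2$, which is (\ref{hexagon}). Inserting (\ref{coinc}) gives
\begin{equation}\label{nec1}
N(5V-2)\le2 .
\end{equation}

The second condition is Freedman's inequality \cite{fc}. Averaged over rotations by multiples of $\pi/4$, the Clauser--Horne inequality \cite{ch} reads $-1\le3p_{++}(\theta)-p_{++}(3\theta)-C\le0$, where $C$ is the sum of the mean single probabilities. Subtracting the case $\theta=3\pi/4$ from the case $\theta=\pi/4$ gives $p_{++}(\pi/4)-p_{++}(3\pi/4)\le1/4$, that is,
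\begin{equation}\label{nec2}
NV\le1/\sqrt2 .
\end{equation}
Equations (\ref{nec1}) and (\ref{nec2}) give all the upper bounds in Theorems \ref{t1} and \ref{t2}. It remains to build the models.

\paragraph{Two tools.}
A \emph{pattern} is a pair $(A,B)$ of subsets of the arc $(-\pi/2,\pi/2)$, each symmetric about $0$. The source draws a pattern from a fixed distribution, and an independent uniform angle $\lambda$. The first result is $+1$ if $\theta_1+\lambda\in A$, $-1$ if $\theta_1+\lambda\in A+\pi$, and $0$ otherwise. The second result is obtained in the same way from $\theta_2$ and $B$. Writing $|\cdot|$ for length and $\mathbb E$ for the mean over patterns, we have
\[
p_{++}=p_{--}=p(\theta):=\frac{\mathbb E\,|A\cap(B+\theta)|}{2\pi},\qquad
p_{+-}=p_{-+}=p(\theta+\pi).
\]
The single results are unbiased, and the detection probabilities are $\mathbb E|A|/\pi$ and $\mathbb E|B|/\pi$.

The function $p$ is even and vanishes at $\pi$. It is therefore determined by its \emph{slope} $\psi=-2\pi p'$ on $[0,\pi]$. If the two sets are centered arcs of half-lengths $\alpha\ge\beta$, their overlap is a trapezoid and
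\begin{equation}\label{ramp}
\psi=\one_{[\alpha-\beta,\;\alpha+\beta]} .
\end{equation}

The second tool is Krivine's inversion \cite{kriv}. What matters here is that it leaves all the detection probabilities unchanged.

\begin{lemma}\label{inv}
Suppose a local model has unbiased, setting-independent single probabilities and $p_{ab}=[N+abf(\theta)]/4$ for a constant $N$, where
\[
f(\theta)=K\Big[\cos\theta-\sum_{j\ge1}\epsilon_jr_j\cos m_j\theta\Big].
\]
Here $\epsilon_j=\pm1$, the $m_j$ are positive integers, $r_j\ge0$ and $r=\sum_jr_j<1$. Then there is a local model with the same single probabilities and the same $N$, in which $f$ is replaced by $K(1-r)\cos\theta$.
\end{lemma}

\begin{proof}
The source also draws a finite sequence $(j_1,\dots,j_n)$, $n\ge0$, with probability $(1-r)r_{j_1}\cdots r_{j_n}$. These probabilities sum to one. Each side runs the given model with its setting multiplied by $m_{j_1}\cdots m_{j_n}$. The second side multiplies its result by $\epsilon_{j_1}\cdots\epsilon_{j_n}$. The single probabilities and $N$ do not change.

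The operator $(Tg)(\theta)=\sum_j\epsilon_jr_j\,g(m_j\theta)$ has norm at most $r$ on bounded functions, and $f=K(1-T)\cos$. The new correlation is $(1-r)\sum_{n\ge0}T^nf=K(1-r)\cos$.
\end{proof}

\paragraph{Proof of Theorem \ref{t1}.}
Draw $s\in[0,\pi/3]$ with density proportional to $(\sin3s)^{1/3}$, and use the pattern
\begin{equation}\label{base}
A=\left(-\tfrac\pi2,\tfrac\pi2\right),\qquad
B=\left(-\tfrac\pi6-s,\;\tfrac\pi6+s\right).
\end{equation}
The density is symmetric about $\pi/6$, so the detection probabilities are $1$ and $2/3$. As the first side always fires, $p(\theta)+p(\theta+\pi)=1/3$. Hence $p_{ab}=[N+abf]/4$ with $N=2/3$ and $f=4p-N$. The function $f$ is even and has zero mean. Moreover $f(0)=2/3$, because $B\subset A$.

By (\ref{ramp}), $\psi(\theta)=\Pr(\pi/3-s\le\theta\le2\pi/3+s)$. Thus $\psi(0)=\psi(\pi)=0$, and on the three thirds of $[0,\pi]$ the derivative $\psi'$ is proportional to
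\begin{equation}\label{thirds}
|\sin3\theta|^{1/3},\qquad0,\qquad-|\sin3\theta|^{1/3}.
\end{equation}

To find its Fourier series, consider $w(\theta)=e^{i\theta}(1-e^{-6i\theta})^{1/3}$, with the principal branch. For $0<\theta<\pi/3$ we have $1-e^{-6i\theta}=2\sin3\theta\,e^{i(\pi/2-3\theta)}$, so $w=(2\sin3\theta)^{1/3}e^{i\pi/6}$. Also $w(\theta+\pi/3)=e^{i\pi/3}w(\theta)$. The phases on the three thirds are therefore $\pi/6$, $\pi/2$ and $5\pi/6$, and $\mathrm{Re}\,w$ is proportional to (\ref{thirds}).

The binomial series is $(1-x)^{1/3}=1-\sum_{j\ge1}c_jx^j$, with $c_j>0$ and $\sum_jc_j=1$. It gives
\[
\mathrm{Re}\,w=\cos\theta-\sum_{j\ge1}c_j\cos(6j-1)\theta .
\]
Integrating $f''=-2\psi'/\pi$ twice, we obtain
\begin{equation}\label{series}
f(\theta)=K\Big[\cos\theta-\sum_{j\ge1}\frac{c_j}{(6j-1)^2}\cos(6j-1)\theta\Big].
\end{equation}
Lemma \ref{inv} applies with $r\le1/25$ and with all $\epsilon_j=+1$. Because all the signs agree, $K(1-r)=f(0)=2/3$. The resulting model has exactly
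\begin{equation}\label{exact}
p_{ab}(\theta)=\tfrac16\,(1+ab\cos\theta),
\end{equation}
with detection probabilities $1$ and $2/3$. Discarding counts at random on the second side gives every $N\le2/3$. This proves the first assertion.

For lower visibilities we use the analogous construction with a square root. Draw $s\in[0,\pi/4]$ with density proportional to $(\sin2s)^{1/2}$. Keep $A$, and let $B$ be the centered arc of half-length $\pi/4+s$.

Now $\psi=1$ on $[\pi/4,3\pi/4]$, while $\psi'$ is proportional to $|\cos2\theta|^{1/2}$ before this interval and to $-|\cos2\theta|^{1/2}$ after it. So $\psi'$ is proportional to the real part of $e^{i\theta}(1+e^{-4i\theta})^{1/2}$. Indeed, this function equals $(2\cos2\theta)^{1/2}$ for $|\theta|<\pi/4$, and is multiplied by $i$ under a shift by $\pi/2$. Writing $(1-x)^{1/2}=1-\sum_jd_jx^j$, we find that $f$ has the form of Lemma \ref{inv} with
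\[
m_j=4j-1,\qquad\epsilon_j=(-1)^j,\qquad r_j=d_j/(4j-1)^2 .
\]

Since $f(\pi/2)=0$ and $f'=-2/\pi$ on $[\pi/4,\pi/2]$, we have $f(\pi/4)=1/2$. The series gives $f(\pi/4)=K(1-r)/\sqrt2$, so $K(1-r)=1/\sqrt2$. The second detection probability is
\[
N_1=f(0)=\frac{1+r_1-r_2+r_3-\cdots}{\sqrt2\,(1-r)} .
\]
The first five $d_j$ are $\frac12,\frac18,\frac1{16},\frac5{128},\frac7{256}$, and the others sum to $\frac{63}{256}$. Hence $r\le r_1+\dots+r_5+63/(256\cdot23^2)<0.05934$. The numerator is at most $1+r_1-r_2+r_3<1.05353$. It follows that $N_1<0.792$.

Lemma \ref{inv} now gives a model with $N=N_1$ and $NV=1/\sqrt2$. Replacing some of the missing results on the second side by fair coin tosses raises $N$ to any value up to $1$, with $NV$ fixed. Mixing the case $N=0.792$ with (\ref{exact}) gives the lower bound in (\ref{window}), since $(1/\sqrt2-2/3)/(0.792-2/3)>0.32$. Smaller visibilities are reached by mixing with uncorrelated results. In all these models the first side always fires, so (\ref{singles}) holds with $\eta_1=1$. \qed

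\paragraph{Proof of Theorem \ref{t2}.}
We lower the total single rate of model (\ref{base}) without altering its coincidences. Take two values $s\le s'$ with $s+s'\le\pi/6$, and put
\[
h=\frac\pi6-\frac{3s+s'}2\ge0 .
\]
Replace the two corresponding patterns (\ref{base}) by
\begin{align*}
A_1&=\Big\{h<|\theta|<\frac\pi2-\frac{s'-s}2\Big\},&
B_1&=\Big\{|\theta|<\frac\pi6+\frac{s+s'}2\Big\},\\
A_2&=\Big\{|\theta|<\frac\pi3+s+s'\Big\},&
B_2&=\Big\{|\theta|<\frac\pi3-s\Big\}.
\end{align*}
All four sets lie in $(-\pi/2,\pi/2)$. Treating $A_1$ as a difference of two arcs, we find from (\ref{ramp}) that the new slopes add up to
\[
\one_{[\frac\pi3-s',\,\frac{2\pi}3+s]}-\one_{[2s+s',\,\frac\pi3-s]}+\one_{[2s+s',\,\frac{2\pi}3+s']}
=\one_{[\frac\pi3-s,\,\frac{2\pi}3+s]}+\one_{[\frac\pi3-s',\,\frac{2\pi}3+s']}
\]
almost everywhere. The right side is the sum of the old slopes, so no coincidence probability changes. The total length of the $A$ sets falls by $4h$, and that of the $B$ sets grows by $2h$.

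We now choose which patterns to pair. Let
\[
I(t)=\int_0^t(\sin u)^{1/3}du,\qquad J(t)=\int_0^tI(u)\,du,\qquad
Z=I(\pi)=\frac{\sqrt\pi\,\Gamma(2/3)}{\Gamma(7/6)}<2.5872 .
\]
The distribution function of $s$ is $\gamma(s)=I(3s)/Z$. Define $s_0<s_1$ by $s_0+s_1=\pi/6$ and $\gamma(s_1)=2\gamma(s_0)$. The intervals $[0,s_0]$ and $[s_0,s_1]$ have equal probability, so we can pair values $s$ in the first with values $s'$ in the second. The integral of $h$ over these pairs is
\[
\delta=\frac\pi6\gamma(s_0)-\frac32\int_0^{s_0}s\,d\gamma-\frac12\int_{s_0}^{s_1}s\,d\gamma
=\int_0^{s_0}\gamma\,ds+\frac12\int_0^{s_1}\gamma\,ds=\frac{H(3s_0)}{3Z},
\]
where $H(t)=J(t)+\frac12J(\pi/2-t)$. The function $H$ is convex on $[0,\pi/2]$, and $H'$ vanishes at $3s_0<\pi/4$.

For $0<u\le1$, cubing and comparing with the Taylor bounds for the sine gives
\[
1-u^2/16\le\Big(\frac{\sin u}u\Big)^{1/3}\le1-u^2/18 .
\]
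Consequently, for $t\le1$,
\[
\tfrac34t^{4/3}-\tfrac3{160}t^{10/3}\le I(t)\le\tfrac34t^{4/3}-\tfrac1{60}t^{10/3},\qquad
J(t)\ge\tfrac9{28}t^{7/3}-\tfrac9{2080}t^{13/3}.
\]
These bounds yield $H(0.58)>0.24497$ and $-0.0027<H'(0.58)<0$. Thus $0<3s_0-0.58<0.21$, and convexity gives $H(3s_0)>0.2444$. Therefore $2\delta/\pi>0.02$.

Make the replacement on a suitable fraction of the pairs. The function $f$ is still (\ref{series}), so Lemma \ref{inv} applies. For every $x\in[0,0.02]$ we obtain a model with coincidences (\ref{exact}) and detection probabilities
\begin{equation}\label{ends}
\left(1-2x,\ \tfrac23+x\right).
\end{equation}
Exchanging the two sides gives the mirror image of (\ref{ends}).

Now let $\eta_1,\eta_2$ satisfy (\ref{region}). Independent losses preserve locality, so we may increase the efficiencies until one of the two conditions is an equality. Put $m=3\eta_1\eta_2/2\le1$ and $(u,v)=(\eta_1,\eta_2)/m$. Then $uv\ge2/3$ and
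\[
u+v=\frac23\Big(\frac1{\eta_1}+\frac1{\eta_2}\Big)=\frac53-x
\]
with $x\le0.02$. Also $x\ge0$: it equals $(1-\eta_1)(1-\eta_2)$ if the first condition is an equality, and $0.02$ if the second is.

The point (\ref{ends}) and its mirror image have the same coordinate sum as $(u,v)$. Their coordinate product is $2/3-x/3-2x^2\le uv$. Hence $(u,v)$ lies between them and is realized by a mixture. Run this mixture with probability $m$, and let neither side fire otherwise. The result is exactly (\ref{coinc}) and (\ref{singles}) with $V=1$. Mixing with uncorrelated results gives every smaller $V$.

Finally, if $\eta_1\ge0.93$ and $\eta_1\eta_2\le2/3$, then
\[
\frac1{\eta_1}+\frac1{\eta_2}\ge\frac1{\eta_1}+\frac{3\eta_1}2\ge\frac1{0.93}+1.395>2.47 .
\]
For equal efficiencies, (\ref{region}) reads $\eta\le200/247$. The converse statements follow from (\ref{nec1}). \qed

\medskip
For $V=1$, the results compare with the earlier bounds as follows.
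\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Statistics&Parameter&Model of \cite{lar}&Present model&Nonlocal above\\ \hline
coincidences&$\eta_1\eta_2$&$2/\pi$&$2/3$&$2/3$\\
complete, $\eta_1=1$&$\eta_2$&$2/\pi$&$2/3$&$2/3$\\
complete, $\eta_1=\eta_2$&$\eta$&$0.7780$&$0.8097$&$0.8165$\\ \hline
\end{tabular}
\end{center}

\paragraph{Proof of Theorem \ref{t3}.}
Equation (\ref{family}) gives $\hat p_k=\hat\rho_k|\hat P_k|^2$. The convolution $g=\rho*P/\langle P\rangle$ is nonnegative, has mean one, and has coefficients $\hat g_k=\hat\rho_k\hat P_k/\hat P_0$. Since $|\hat\rho_k|\le1$, we have $|\hat g_k|^2\le b_k/2$.

The Fej\'er mean of $g$ of order $n$ is nonnegative. Evaluating it where its first harmonic is most negative gives
\[
\frac{2n}{n+1}|\hat g_1|\le1+2\sum_{k=2}^n|\hat g_k|\le1+\sum_{k=2}^n\sqrt{2b_k}.
\]
Among functions $0\le P\le1$ of mean $\eta/2$, the quantity $|\hat P_1|$ is largest for the indicator of an arc. Hence $|\hat P_1|/\hat P_0\le\sigma$. As $V=2|\hat g_1||\hat P_1|/\hat P_0$, inequality (\ref{restricted}) follows. For a sinusoid, letting $n\to\infty$ gives $V\le\sigma$.

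For $\eta=2/q$, let $P$ be the indicator of $|\theta|<\pi/q$, and take
\[
\rho(\theta)=\frac1\sigma\Big[\cos\theta-\min_{j}\cos(\theta+2\pi j/q)\Big]\ge0 .
\]
The minimum has mean $-\sigma$ and period $2\pi/q$. Its nonconstant harmonics are multiples of $q$, at which $\hat P_k=0$. The curve is therefore sinusoidal, with $V=2\hat\rho_1\sigma^2=\sigma$. \qed

\medskip
The bound $V\le\sigma^2$ fails even under the monotonicity conditions of Ref.~\cite{sant2}. For $\eta\le2/\pi$, take $P=(\pi\eta/2)\max(\cos\theta,0)$ and $\rho=2\cdot\one_{|\theta|<\pi/2}$. Then $P$ has no odd harmonics beyond the first, and $\rho$ has no nonconstant even ones. The curve is an exact sinusoid with
\[
V=2\cdot\frac2\pi\cdot\Big(\frac\pi4\Big)^2=\frac\pi4=0.785\ldots
\]
At $\eta=0.62$ one has $\sigma^2=0.721\ldots$, so this member of the family violates both inequalities tested in Ref.~\cite{bgp}. Their observed violation does not by itself exclude the family.

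\section{Conclusions}

We have determined when the coincidence curve of a Bell state, measured with linear polarizers, excludes all local realistic theories without fair sampling. This happens exactly for $\eta_1\eta_2>2/3$, and no increase in the number of settings can lower this value. The single rates do not change the answer if one arm is at least $93\%$ efficient. In particular, the gap noted in Ref.~\cite{bgss} is closed for coplanar settings.

For equal efficiencies with the single rates included, we have not found the exact threshold. Its possible range has shrunk from $3.85$ to $0.68$ percentage points, and the value $77.80\%$ suggested in Ref.~\cite{lar} is ruled out. Elliptical analyzers and non-maximally entangled states lie outside these results.

\end{document}
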